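\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inv}{^{-1}}

\title[An explicit cocycle for solvable o-minimal groups]{An explicit cocycle for finite central extensions of solvable o-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Baro and Palac\'in: up to equivalence, the finite central extensions of a definably connected solvable group in an o-minimal structure are all definable, with no new parameters. Using only the $n$-th power map, we show that the extensions with kernel of order $n$ come from a single cocycle, which measures the failure of a choice of $n$-th roots to be multiplicative. Their definability and their number are read off from this formula.
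\end{abstract}

\maketitle

\section{Introduction}

When a group carries additional structure, one would like to know whether its abstract finite central extensions inherit it. For Lie groups this is part of Milnor's isomorphism conjecture, whose solvable case Milnor settled \cite{Mil83}. Berarducci, Peterzil and Pillay \cite{BPP10} raised the corresponding problem for a definably connected group $G$ in an o-minimal structure $M$, and solved it for abelian $G$.

Suppose that $G$ and a finite abelian group $Z$ are $\emptyset$-definable in $M$. A central extension $\widehat G$ of $G$ by $Z$ is called \emph{naturally interpretable} if some isomorphism inducing the identity on $Z$ and on $G$ carries it to an $\emptyset$-definable extension. Write $H^2(G,Z)$ for the second cohomology of the abstract group $G$, and $H^2_d(G,Z)$ for its analogue built from $\emptyset$-definable cochains. Let $N(G)$ be the largest normal definable torsion-free subgroup of $G$. Our purpose is to give a simpler proof of the following result of Baro and Palac\'in \cite[Thm.\,3.4]{BP25}.

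\begin{thm}[Theorem \ref{T:Main}]\label{T:A}
If $G$ is definably connected and solvable, then all central extensions of $G$ by $Z$ are naturally interpretable. Moreover, the natural map $H^2_d(G,Z)\to H^2(G,Z)$ is bijective, and $H^2(G,Z)\cong Z^{\dim(G/N(G))}$.
\end{thm}

The proof in \cite{BP25} establishes a definable inflation-restriction sequence and compares it with the abstract one. It also draws on the abelian case \cite{BPP10}, the definability of derived subgroups \cite{BJO12}, a generation lemma from \cite{HPP11}, the structure theory of solvable definable groups \cite{Con09,CP12}, and the calculus of $\operatorname{Ext}$ for abelian groups. We assume none of these results. Instead, we write the extensions down. Put $n=|Z|$ and $T=G/N(G)$, and let $\bar x$ denote the image in $T$ of $x\in G$.

\begin{thm}[Theorem \ref{T:Cocycle} and Proposition \ref{P:Series}]\label{T:B}
For $G$ as in Theorem \ref{T:A}, the group $T$ is abelian and divisible. Choose an $n$-th root $r(t)$ of each $t\in T$, with $r(1)=1$. Then each central extension of $G$ by $Z$ is given by the cocycle
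\[
(x,y)\longmapsto \chi\big(r(\bar x)\,r(\bar y)\,r(\bar x\bar y)\inv\big)
\]
for exactly one homomorphism $\chi$ from the $n$-torsion subgroup $T[n]$ to $Z$.
\end{thm}

As $T[n]$ is finite, this cocycle is definable as soon as $r$ is. The argument needs only the basic properties of definable groups listed in Fact \ref{F:Basic}. Definable compactness appears once, in the last lines of the proof, to identify the finite group $T[n]$.

Several ideas come from earlier work. The power map of Lemma \ref{L:Power} is the one used for abelian groups in \cite[Lem.\,2.8 and Thm.\,2.9]{BPP10}; see also \cite[Prop.\,3.1]{BP25}. Passing to $G/N(G)$ is the strategy of \cite{BP25}, and the use of identity \eqref{E:Power} to define coboundaries is taken from \cite[Lem.\,2.7]{BP25}. Proposition \ref{P:Series} is essentially known, by work of Edmundo, Conversano, Peterzil and Starchenko (see \cite[Prop.\,2.1 and 2.2]{CP12}), but we derive it from a short commutator argument. The main saving is that the power map alone produces an explicit section over $T$ and lifts it along a normal series without changing its cocycle, so no exact sequences have to be compared.

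Section \ref{s:Abstract} is pure group theory, and Section \ref{s:Solvable} applies it to o-minimal structures.

\section{Central extensions and $n$-th powers}\label{s:Abstract}

\subsection{Cocycles and sections}
All groups are written multiplicatively, and $[x,y]=x\inv y\inv xy$. Throughout, $Z$ is an abelian group of finite order $n$. In a central extension $\pi:\widehat G\to G$ by $Z$ we identify $Z$ with $\ker\pi$.

A \emph{cocycle} is a map $f:G\times G\to Z$ such that
\[
f(x,1)=f(1,x)=1\quad\text{and}\quad f(x,y)f(xy,w)=f(x,yw)f(y,w).
\]
It gives the extension $G\times_fZ$, namely the set $G\times Z$ with the product $(x,z)(y,z')=(xy,zz'f(x,y))$. If $s$ is a section of $\pi$, always with $s(1)=1$, then \emph{the cocycle of $s$} is $f(x,y)=s(x)s(y)s(xy)\inv$, and $(x,z)\mapsto s(x)z$ is an equivalence from $G\times_fZ$ to $\widehat G$. The \emph{coboundary} of a map $h:G\to Z$ with $h(1)=1$ is $dh(x,y)=h(xy)h(x)\inv h(y)\inv$. The group $H^2(G,Z)$ of cocycles modulo coboundaries classifies the extensions up to equivalence. Requiring both $f$ and $h$ to be $\emptyset$-definable gives $H^2_d(G,Z)$.

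Since $h(x)^n=1$, a telescoping product yields
\begin{equation}\label{E:Power}
h(x^n)=\prod_{i=1}^{n-1}dh(x,x^i).
\end{equation}

\subsection{The cocycle of a choice of roots}
If $\pi:\widehat G\to G$ is a central extension by $Z$, then $(uz)^n=u^n$ for $u\in\widehat G$ and $z\in Z$. So there is a well-defined map
\[
\varphi:G\to\widehat G,\qquad \varphi(\pi(u))=u^n,
\]
and it satisfies $\pi(\varphi(x))=x^n$.

\begin{lemma}\label{L:Power}
If $A$ is a divisible abelian normal subgroup of $G$, then $\varphi|_A$ is a homomorphism and $\varphi(A)$ is normal in $\widehat G$.
\end{lemma}
\begin{proof}
Let $\widehat A=\pi\inv(A)$. For $u,v\in\widehat A$ the commutator $[u,v]$ lies in $Z$, so $[u^n,v]=[u,v]^n=1$. As $A$ is divisible, every element of $\widehat A$ has the form $u^nz$ with $u\in\widehat A$ and $z\in Z$. Hence $\widehat A$ is abelian, and $\varphi|_A$ is a homomorphism. Its image consists of the $n$-th powers of the normal subgroup $\widehat A$, so it is normal.
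\end{proof}

\begin{theorem}\label{T:Cocycle}
Let $1=N_0\le\dots\le N_k=N$ be normal subgroups of a group $G$. Assume that each $N_{i+1}/N_i$ is abelian, divisible and torsion-free, and that $T=G/N$ is abelian and divisible. Fix a map $r:T\to T$ with $r(t)^n=t$ and $r(1)=1$, and put
\[
c(x,y)=r(\bar x)\,r(\bar y)\,r(\bar x\bar y)\inv\in T[n]\qquad(x,y\in G),
\]
where $\bar x=xN$. Then $\chi\mapsto[\chi\circ c]$ is an isomorphism $\Hom(T[n],Z)\to H^2(G,Z)$.
\end{theorem}
\begin{proof}
As $T$ is abelian, $c$ satisfies the cocycle identities, so the map is a well-defined homomorphism.

For surjectivity, we show by induction on $k$ that every central extension $\pi:\widehat G\to G$ by $Z$ has a section whose cocycle is of the form $\chi\circ c$. If $k=0$, then $G=T$ and $\varphi$ is a homomorphism by Lemma \ref{L:Power}. It restricts to a homomorphism $\chi:T[n]\to Z$, and $\varphi\circ r$ is a section with cocycle $\chi\circ c$.

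If $k>0$, put $A=N_1$ and $L=\varphi(A)$, a normal subgroup of $\widehat G$. The map $\pi\circ\varphi:a\mapsto a^n$ is a bijection of $A$, so $\pi$ maps $L$ isomorphically onto $A$. Thus $L\cap Z=1$, and $\widehat G/L$ is a central extension of $G/A$ by $Z$. By induction, applied with the same $T$ and $r$, it has a section $s'$ with cocycle $(xA,yA)\mapsto\chi(c(x,y))$ for some $\chi$. Now $\pi$ maps the $L$-coset $s'(xA)$ bijectively onto $xA$. Let $s(x)$ be its element above $x$. Then $s(x)s(y)s(xy)\inv$ and $\chi(c(x,y))$ both lie in $Z$ and agree modulo $L$, so they are equal.

For injectivity, suppose that $\chi\circ c=dh$. Since $c$ is trivial on $N\times N$, the map $h|_N$ is a homomorphism to a finite group. It is trivial because the factors $N_{i+1}/N_i$ are divisible. If $\bar x\in T[n]$, then $x^n\in N$ and \eqref{E:Power} gives
\[
1=h(x^n)=\chi\Big(\prod_{i=1}^{n-1}c(x,x^i)\Big)=\chi\big(r(\bar x)^n\,r(\bar x^n)\inv\big)=\chi(\bar x).\qedhere
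\]
\end{proof}

\section{Solvable definable groups}\label{s:Solvable}

From now on $M$ is an arbitrary o-minimal expansion of a dense linear order without endpoints, and \emph{definable} allows parameters. A definable group is \emph{definably connected} if it has no proper definable subgroup of finite index, or equivalently none of the same dimension.

\begin{fact}\label{F:Basic}
Let $H$ be a definable group.
\begin{enumerate}
\item The quotient of $H$ by a definable normal subgroup is definably isomorphic to a definable group \cite[Thm.\,7.2]{Edm03}.
\item $H$ has the descending chain condition on definable subgroups \cite{Pil88}. Hence the centraliser of any subset of $H$ is definable.
\item If $H$ is abelian, then $H[m]$ is finite for all $m\ge1$ \cite{Str94}. Hence a definably connected abelian group is divisible.
\item $H$ is torsion-free if and only if its Euler characteristic $E(H)$ is $\pm1$, and $E(H)=E(K)E(H/K)$ for definable $K\unlhd H$ \cite{Str94}. Hence, if $H$ is torsion-free, then so are its definable quotients, and $H$ is definably connected.
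\end{enumerate}
\end{fact}

\subsection{A normal series}
We first check the hypotheses of Theorem \ref{T:Cocycle}. The second paragraph of the next proof is the familiar argument for the rigidity of tori.

\begin{lemma}\label{L:Normal}
A non-abelian, solvable, definably connected group $G$ has a non-trivial definable normal subgroup which is abelian and torsion-free.
\end{lemma}
\begin{proof}
Let $C$ be the centre of $G$. In $G/C$, take the last non-trivial term of the derived series, and let $B/C$ be the centre of its centraliser. Then $B/C$ is non-trivial, definable, abelian and normal.

We claim that $B/C$ is torsion-free. Let $b\in B$ satisfy $b^m\in C$ with $m\geq 1$. The conjugates of $bC$ lie in the finite group $(B/C)[m]$, so $bC$ is central in $G/C$ by connectedness. Thus $x\mapsto[b,x]$ is a definable homomorphism $G\to C$. Since $[b,x]^m=[b^m,x]=1$, its image is finite, hence trivial. So $b\in C$.

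Let $Y$ be the centre of $B$. Pick $g\in G$ not centralising $B$, and take $g\in B$ if $B$ is not abelian. Then $b\mapsto[b,g]$ is a homomorphism $B\to Y$: for abelian $B$ because $B$ is normal, and otherwise because $[B,B]\le C$. It is non-trivial and factors through $B/C$. By Fact \ref{F:Basic}(4), its image is a non-trivial definable torsion-free subgroup of $Y$. Let $A$ be such a subgroup of $Y$ of largest dimension. For $x\in G$, the group $AA^x\le Y$ is a quotient of $A\times A^x$, so it is torsion-free and definably connected. It has the same dimension as $A$, so it equals $A$. Thus $A$ is normal.
\end{proof}

\begin{prop}\label{P:Series}
An $\emptyset$-definable, solvable, definably connected group $G$ has a series as in Theorem \ref{T:Cocycle} with $N=N(G)$. Moreover, $N$ is $\emptyset$-definable, and $T=G/N$ has no non-trivial definable torsion-free subgroup.
\end{prop}
\begin{proof}
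Take a longest chain $1=N_0<\dots<N_k=N$ of definable normal subgroups with torsion-free abelian factors. One exists because the dimension grows at each step. By maximality and Lemma \ref{L:Normal}, the group $T$ is abelian, and by maximality again it has no non-trivial definable torsion-free subgroup. The groups $N_{i+1}/N_i$ and $T$ are definably connected and abelian, hence divisible.

The group $N$ is torsion-free. It contains every definable torsion-free subgroup of $G$, since the image of such a subgroup in $T$ is torsion-free. In particular $N=N(G)$. Finally, let $(X_u)$ be an $\emptyset$-definable family of sets having $N$ as a member. Then $N$ is the union of those $X_u$ which are subgroups of $G$ with $E(X_u)=\pm1$. By cell decomposition this condition on $u$ is $\emptyset$-definable \cite[Ch.\,4, \S2]{vdD98}, and therefore so is $N$.
\end{proof}

\subsection{Definability of the cocycle}
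To choose roots in $T$ without parameters, we order the cosets of $N$ by a folklore lexicographic comparison.

\begin{lemma}\label{L:Order}
There is a linear order $\prec$ on the definable subsets of $M^l$ such that $\{(u,v):X_u\prec X_v\}$ is $\emptyset$-definable for every $\emptyset$-definable family $(X_u)$.
\end{lemma}
\begin{proof}
For $l=0$ put $\emptyset\prec M^0$. For $l>0$, write $X(a)\subseteq M^{l-1}$ for the fibre of $X$ over $a\in M$. Put $X\prec Y$ if there is $a$ such that $X(a)\prec Y(a)$, and $X(b)\preceq Y(b)$ for all $b<a$. By induction this is a first-order condition without parameters. It is irreflexive, and it is transitive, as one sees by taking the smaller of the two witnesses. If $X\ne Y$, the definable sets $\{a:X(a)\prec Y(a)\}$ and $\{a:Y(a)\prec X(a)\}$ are disjoint and not both empty. Partition them into finitely many points and intervals. Any $a$ in the leftmost piece witnesses $X\prec Y$ or $Y\prec X$.
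\end{proof}

The next fact, valid in every o-minimal structure, serves only to count the extensions.

\begin{fact}\label{F:Torsion}
A definable group which is not definably compact has a one-dimensional definable torsion-free subgroup \cite[Thm.\,1.2]{PS99}. A definably compact, definably connected abelian group $T$ satisfies $T[n]\cong(\Z/n\Z)^{\dim T}$; this is \cite[Thm.\,1.1]{EMPRT17}, which extends \cite{EO04}.
\end{fact}

\begin{theorem}\label{T:Main}
Suppose that a solvable, definably connected group $G$ and a finite abelian group $Z$ are $\emptyset$-definable in $M$. Then all central extensions of $G$ by $Z$ are naturally interpretable without parameters, the natural map $H^2_d(G,Z)\to H^2(G,Z)$ is bijective, and $H^2(G,Z)\cong Z^{\dim(G/N(G))}$.
\end{theorem}
\begin{proof}
Take $N_0,\dots,N_k=N$ and $T$ from Proposition \ref{P:Series}. Lemma \ref{L:Order}, applied to the family $(xN)_{x\in G}$, gives an $\emptyset$-definable linear order on the set of cosets $T$. Put $r(1)=1$, and for $t\ne1$ let $r(t)$ be the least of the finitely many $n$-th roots of $t$. The finite sets $T[n]$ and $Z$ carry $\emptyset$-definable linear orders, so every map between them is $\emptyset$-definable. Hence all the cocycles $\chi\circ c:G\times G\to Z$ are $\emptyset$-definable. By Theorem \ref{T:Cocycle}, every central extension is equivalent to one of the $\emptyset$-definable extensions $G\times_{\chi\circ c}Z$, and $H^2_d(G,Z)\to H^2(G,Z)$ is onto.

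For injectivity, suppose that $f=dh$ is $\emptyset$-definable. By \eqref{E:Power} and the rule $h(xy)=h(x)h(y)f(x,y)$, the function $(x_0,\dots,x_k)\mapsto h(x_0^n\cdots x_k^n)$ is $\emptyset$-definable. Every element of $G$ has the form $x_0^n\cdots x_k^n$, because the $k+1$ groups $T$ and $N_{i+1}/N_i$ are divisible. So $h$ is $\emptyset$-definable.

Finally, $T$ has no non-trivial definable torsion-free subgroup, so by Fact \ref{F:Torsion} it is definably compact and $T[n]\cong(\Z/n\Z)^{\dim T}$. Theorem \ref{T:Cocycle} now gives
\[
H^2(G,Z)\cong\Hom(T[n],Z)\cong Z^{\dim T}.\qedhere
\]
\end{proof}

\end{document}
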